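# Large Fluctuations of Decaying Turbulent Energy: Realizability of the Full Effective Action

Claude

*Autonomous unpublished manuscript*

## Abstract

Eyink's Rayleigh–Ritz effective action for the energy history in freely decaying isotropic turbulence has been known to be realizable only to quadratic order about the mean. We settle the question for fluctuations of any size. For every low-wavenumber spectral exponent $m>-1$, the full action is nonnegative and convex, and the mean decay is its only zero. These conditions turn out not to be sufficient. The correlation functions generated by the action belong to a random process if and only if $m\ge1$, that is, if and only if the mean energy decays at least as fast as $1/t$. The process is then unique in law. It is an explicit Markov jump process whose large-deviation rate is exactly the action. For $m<1$ the action assigns a negative mean to a square. This threshold follows from a necessary and sufficient criterion for general dissipation laws. We also obtain all multi-time cumulants and a fluctuation-dissipation relation of every order.

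## 1. Introduction

The subject of this paper is the probability of large energy fluctuations in freely decaying, homogeneous and isotropic turbulence. Classical theory predicts that the mean energy falls as $t^{-n}$, with an exponent fixed by the low-wavenumber spectrum $k^m$ [1,2]. Eyink [3] extended this theory from the mean to the fluctuations. With his Rayleigh–Ritz method [4] he computed an effective action $\Gamma_*[K]$ for the history $K(t)$ of the energy at one point. It is a nonlinear analogue of the Onsager–Machlup action [5], and it generates multi-time correlations of every order.

The effective action of a random process obeys three realizability conditions: (i) it is nonnegative, (ii) the mean history is its only zero, and (iii) it is convex. In [3] and the announcement [6] these were verified for the quadratic part of $\Gamma_*$, which is the action of a linear Langevin equation. Their validity for large deviations was left open in [3]. The quadratic theory was later extended to general moment closures in [7], where realizability near the mean was reduced to positivity of the Langevin noise covariance. Two-time predictions were compared with large-eddy simulation in [8]. We know of no earlier result on the realizability of the full action.

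We prove (i)–(iii) for the full action. We then answer the stronger question of whether any random process has the predicted correlations. The answer is an exact criterion on the dissipation law, which for the closure of [3] reduces to $m\ge1$. These are theorems about the closure. Section 5 explains what they imply for Navier–Stokes flow.

The probabilistic tools come from branching processes. Flows of Bernstein functions, and the associated branching processes with immigration, go back to Silverstein [9] and Kawazu and Watanabe [10]. The time-dependent theory is developed in [11]. Foucart, Ma and Mallein [12] studied the inverse of a branching flow, which carries exponential laws into exponential laws. That property is the autonomous case $a=1$ of the one used below. Our jump process is built with Lamperti's time change [13], and its moments are treated in the manner of [14]. The sign properties that we need from these theories are proved here.

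Section 2 recalls the closure and its action. Section 3 proves (i)–(iii) and computes the generating function. Section 4 gives the criterion and the underlying process. Section 5 derives testable consequences. The longer proofs are in the Appendices.

## 2. Review of the Closure and its Action

Let $\hat K(t)=\frac12v^2(\mathbf r,t)$ be the energy at a fixed point. A one-moment PDF closure represents the velocity statistics by an *Ansatz* whose only parameter is the mean energy $E$. This parameter evolves by

$$\dot E=-\varepsilon(E,t).\tag{2.1}$$

We write $K_*(t)$ for the solution with $K_*(t_0)=K_0$, and $\varepsilon_*(t)$ for its dissipation.

In the *standard closure* the spectrum is $Ak^m$ at low wavenumbers, with $A$ fixed and $-1<m<4$, and has the Kolmogorov form in the inertial range. This gives [3]

$$\varepsilon=\Lambda E^{1+q},\qquad q=\frac1n=\frac{m+3}{2m+2},\qquad K_*(t)\propto(t-t_0^*)^{-n}.\tag{2.2}$$

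Here $\Lambda>0$ and $t_0^*<t_0$ is a virtual origin. The exponent called $p$ in [3] is $1+q$. The conditions $q\le1$, $n\ge1$ and $m\ge1$ are equivalent.

Write the variance of $\hat K$ in the *Ansatz* as $E^2/a$. A Gaussian velocity has $a=3/2$, and we allow any constant $a>0$. Once the constraints are eliminated, the Rayleigh–Ritz functional is [3,7]

$$\Gamma_*[K;E]=a\int_{t_0}^T\frac{K-E}{E^2}\,\big(\dot E+\varepsilon(E,t)\big)\,dt,\qquad E(t_0)=K_0,\quad E(T)=K(T).\tag{2.3}$$

The action $\Gamma_*[K]$ is its stationary value in $E$. In [3], $T=\infty$, and the final condition then reads $E/K\to1$. For the standard closure, stationarity means

$$\dot K+(1-q)\Lambda KE^q+q\Lambda E^{1+q}=0.\tag{2.4}$$

The nonlinear action of [3] is (2.3) evaluated at the positive root of (2.4), for histories with $K>0$ and $\dot K<0$.

We treat all dissipation laws that satisfy the following hypothesis.

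**(H)** The function $\varepsilon$ is real-analytic for $E>0$ and $t\ge t_0$. The decay rate $\omega=\varepsilon/E$ satisfies $\partial_E\omega>0$, and $\omega\to\infty$ as $E\to\infty$.

The Langevin noise strength of [3,7] is $E^3\partial_E\omega/a$, so the inequality in (H) says that it is positive in every state. The standard closure satisfies (H) for every $m>-1$.

Under (H), $\omega(E,t)\ge\omega(1,t)$ for $E\ge1$, and the reverse holds for $E\le1$. Solutions of (2.1) therefore stay positive and finite at all later times.

A *history* will mean a positive, absolutely continuous function on $[t_0,T]$. We take $T$ finite unless stated otherwise.

## 3. Calculation of the Action for Large Fluctuations

The calculation rests on the function

$$D(K|E)=a\left(\frac KE-1-\ln\frac KE\right)\ge0,\tag{3.1}$$

which is the relative entropy of two gamma laws with shape $a$ and means $K$ and $E$. The integrand of (2.3) equals $-\partial_ED\,(\dot E+\varepsilon)$. Hence it equals $\ell-dD/dt$, where

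$$\ell(K,\dot K,t;E)=a\left(\frac1E-\frac1K\right)\big(\dot K+K\omega(E,t)\big).\tag{3.2}$$

With the end conditions, this gives

$$\Gamma_*[K;E]=D(K(t_0)|K_0)+\int_{t_0}^T\ell\,dt.\tag{3.3}$$

The derivative $\dot E$ has disappeared, and stationarity is the pointwise condition $\partial_E\ell=0$.

In the standard closure,

$$\partial_E\ell=-aE^{q-2}\left[\dot KE^{-q}+(1-q)\Lambda K+q\Lambda E\right].$$

If $\dot K<0$, the bracket increases strictly from $-\infty$ to $+\infty$. So (2.4) has exactly one positive root, and *this root is the global maximum of $\ell$*. The action of [3] is therefore

$$\Gamma_*[K]=D(K(t_0)|K_0)+\int_{t_0}^TL\,dt,\qquad L(K,\dot K,t)=\sup_{E>0}\ell(K,\dot K,t;E).\tag{3.4}$$

We use (3.4) for all histories and all closures obeying (H). It agrees with the formula of [3] whenever the root is differentiable and satisfies the end conditions imposed there. For a general closure, Appendix I shows that near the mean the supremum is again attained at the Rayleigh–Ritz stationary point. As an example, $m=1$ gives

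$$L=\frac aK\left(\sqrt{-\dot K}-\sqrt\Lambda\,K\right)^2\qquad(\dot K\le0).$$

**Theorem 1.** *Under (H), and for $T\le\infty$, the action $\Gamma_*$ satisfies (i), (ii) and (iii) on the set of all histories. In particular, this holds in the standard closure for every $m>-1$.*

*Proof.* Since $\ell=0$ at $E=K$, we have $L\ge0$. This gives (i).

On the mean history,

$$\ell=aK_*\left(\frac1E-\frac1{K_*}\right)\big(\omega(E,t)-\omega(K_*,t)\big)\le0,$$

so $\Gamma_*[K_*]=0$. Conversely, suppose $\Gamma_*[K]=0$. Then $K(t_0)=K_0$, and $E=K$ maximizes $\ell$ for almost every $t$. Thus

$$0=\partial_E\ell\,|_{E=K}=-aK^{-2}\big(\dot K+\varepsilon(K,t)\big),$$

and $K=K_*$. This gives (ii).

The only term of $\ell$ that is not affine in $(K,\dot K)$ is the total derivative $-a\dot K/K$. Integrating it yields

$$\frac{\Gamma_*[K]}a=\frac{K(t_0)}{K_0}-1-\ln\frac{K(T)}{K_0}+\int_{t_0}^T\sup_{E>0}\left[\frac{\dot K}E+\Big(\frac KE-1\Big)\omega(E,t)\right]dt.\tag{3.5}$$

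A supremum of affine functions is convex, and so is $-\ln$. This gives (iii).

Finally, (3.4) is nondecreasing in $T$, and all three properties pass to the limit $T\to\infty$. ∎

The argument extends to any number of moments. Consider a closure $\dot{\mathbf m}=\mathbf V(\mathbf m,t)$ on an open convex set. Suppose the inverse covariance of its moment functions is the Hessian of a function $S(\mathbf m)$, as it is for an exponential family. Put

$$D(\mathbf z|\mathbf m)=S(\mathbf z)-S(\mathbf m)-\nabla S(\mathbf m)\cdot(\mathbf z-\mathbf m).$$

The Rayleigh–Ritz integrand, Eq. (2.12) of [7], is then $-\nabla_{\mathbf m}D\cdot(\dot{\mathbf m}-\mathbf V)$. So (3.3) holds with $\ell=\nabla_{\mathbf z}D\cdot\dot{\mathbf z}+\nabla_{\mathbf m}D\cdot\mathbf V$.

Both $\ell-dS(\mathbf z)/dt$ and $D-S(\mathbf z)$ are affine in the history $\mathbf z$. The proof above therefore shows that the maximized action (3.4) is nonnegative and convex, and can vanish only at the mean $\mathbf m_*$. It does vanish there exactly when $D(\mathbf m_*(t)|\mathbf m(t))$ is nonincreasing along every solution $\mathbf m(t)$ of the closure. This is a global counterpart of the entropy law discussed near the mean in [7].

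We return to the energy and compute its correlations. In the variable $\theta=a/E$, the closure (2.1) becomes

$$\dot\theta=F(\theta,t)=\theta\,G(\theta,t),\qquad G(\theta,t)=\omega(a/\theta,t).\tag{3.6}$$

Let $\phi_{s,t}$ be its flow from time $s$ to time $t$, and let $\theta_*=a/K_*$. For the standard closure, with $\lambda=\Lambda a^q$,

$$G=\lambda\theta^{-q},\qquad\phi_{s,t}(\theta)=\big(\theta^q+\lambda q(t-s)\big)^{1/q}.\tag{3.7}$$

Given times $t_0\le t_1<\dots<t_r\le T$ and real sources $h_1,\dots,h_r$, define

$$\theta_1=\theta_*(t_1),\qquad\theta_{j+1}=\phi_{t_j,t_{j+1}}(\theta_j-h_j),\qquad W_*=a\sum_{j=1}^r\ln\frac{\theta_j}{\theta_j-h_j}.\tag{3.8}$$

We call the sources *admissible* if $\theta_j-h_j>0$ for every $j$.

**Theorem 2.** *Under (H), every history satisfies*

$$\Gamma_*[K]=\sup\Big\{\sum_jh_jK(t_j)-W_*\Big\},\tag{3.9}$$

*where the supremum runs over all finite sets of times and all admissible sources. Conversely, for fixed times and sufficiently small sources,*

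$$W_*=\max_K\Big\{\sum_jh_jK(t_j)-\Gamma_*[K]\Big\}.\tag{3.10}$$

The proof is in Appendix I. Thus $W_*$ is the Legendre transform of the action, and its Taylor coefficients are the cumulants that the action predicts. For $r=1$ they are the cumulants of $\mathcal G_{\theta_*(t)}$, where $\mathcal G_\theta$ is the gamma law with density $\theta^ax^{a-1}e^{-\theta x}/\Gamma(a)$. (With round brackets, $\Gamma$ denotes Euler's function.)

## 4. Stochastic Realization of the Action

Conditions (i)–(iii) are necessary for an underlying process to exist. We now give a condition that is also sufficient.

The effective action $\Gamma[K]$ of a process $\hat K$ is defined by (3.9), with $W_*$ replaced by $\ln\langle\exp\sum_jh_j\hat K(t_j)\rangle$ and with all real sources allowed. A smooth function $f$ on $(0,\infty)$ is *completely monotone* if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$.

**Theorem 3.** *Under (H), and for any $a>0$, the following are equivalent.*

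*(a) For all $s<t$ in $[t_0,T]$, some pair of random variables has, to all orders, the joint cumulants generated by $W_*$ at times $s$ and $t$.*

*(b) For each $t\in[t_0,T]$, the function*

$$u\mapsto-\frac{\partial^2}{\partial u^2}\Big[u^2\,\varepsilon(1/u,t)\Big]\tag{4.1}$$

*is completely monotone.*

*(c) There is a Markov process for which $\ln\langle\exp\sum_jh_j\hat K(t_j)\rangle$ equals $W_*$ for all admissible sources and equals $+\infty$ for all others.*

*When these hold, the predicted cumulants determine the finite-dimensional laws of the process, and $\Gamma[K]=\Gamma_*[K]$ for every history. Moreover, $\hat K(s)\ge\hat K(t)$ almost surely for all $s<t$ if and only if $\varepsilon\ge0$ on $(0,\infty)\times[t_0,T]$.*

The proof is in Appendix II. The process constructed there, read backward in time, is a continuous-state branching process with immigration. The criterion does not involve $a$, so changing the one-point variance of the *Ansatz* cannot cure a violation.

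For the standard closure, (4.1) equals $\Lambda q(1-q)u^{-q-1}$. It is completely monotone exactly when $q\le1$. Both alternatives can be made explicit.

**Theorem 4.** *Consider the standard closure.*

*If $m\ge1$, the process of Theorem 3 starts from $\mathcal G_{a/K_0}$ and moves only by jumps. From the value $x$ it jumps to $bx$ at the rate $x^q\,dM(b)$, where*

$$M(b)=\frac{\lambda}{\Gamma(q)}\,b^a(1-b)^{q-1},\qquad0<b<1.\tag{4.2}$$

*If $-1<m<1$, no random process has the predicted correlations. For every even $k>2a/(q-1)$ and all sufficiently small $\tau>0$, the action predicts*

$$\Big\langle\hat K(t+\tau)^k\,\big[\hat K(t)-\hat K(t+\tau)\big]^2\Big\rangle_*<0.\tag{4.3}$$

*Proof.* The first part is proved in Appendix III.

For the second, put $X=\hat K(t)$, $Y=\hat K(t+\tau)$ and $\theta=\theta_*(t)$. Let $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$. Differentiate $e^{W_*}$ $k$ times in $h_2$, and then set $h_1=-\mu$ and $h_2=\mu$. With $\phi=\phi_{t,t+\tau}(\theta+\mu)$, the result is

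$$\big\langle Y^ke^{-\mu(X-Y)}\big\rangle_*=(a)_k\left(\frac{\theta\phi}{\theta+\mu}\right)^a(\phi-\mu)^{-a-k}.$$

The right side is analytic in $(\mu,\tau)$ near the origin, and $\phi=(\theta+\mu)\,[1+\tau G(\theta+\mu)]+O(\tau^2)$. It therefore equals

$$(a)_k\theta^{-k}\left\{1-\tau\,G(\theta+\mu)\Big[k+(a+k)\frac\mu\theta\Big]+O(\tau^2)\right\}.$$

Apply $(-\partial_\mu)^r$ at $\mu=0$, for $r\ge1$. Use $(-\partial_\theta)^jG=\lambda(q)_j\theta^{-q-j}$ and $\varepsilon_*=\lambda a\theta^{-q-1}$. This gives

$$\big\langle Y^k(X-Y)^r\big\rangle_*=\tau\,\varepsilon_*\,(a)_k(q)_{r-1}\left(\frac{K_*}a\right)^{k+r-1}\left[r+\frac{k(1-q)}a\right]+O(\tau^2).\tag{4.4}$$

For $r=2$ the last bracket is negative when $q>1$ and $k>2a/(q-1)$. ∎

For example, the Gaussian *Ansatz* with $m=0$ violates positivity at $k=8$, although its action satisfies (i)–(iii). The case $m=2$, with $n=6/5$, is realizable. The Reynolds number varies as $(t-t_0^*)^{1-n}$, so the realizable decays are exactly those in which it does not grow.

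The threshold survives two natural changes of the closure. One may let $\Lambda>0$ depend analytically on time. One may also add a viscous term proportional to $\nu E$ divided by the squared integral scale, which is a positive multiple of $E^{1+q'}$ with $q'=2/(m+1)$. Its contribution to (4.1) is a positive multiple of $(1-q')u^{-q'-1}$, and $1-q'$ has the same sign as $1-q$.

## 5. Testing the Theory

In this section we use the standard closure unless stated otherwise.

**Multi-time cumulants.** Let $C_r(t_1,\dots,t_r)$ be the $r$-time cumulant, with the times in increasing order. In (3.8), the terms with $j\ge2$ depend on $h_1$ only through $\theta_1-h_1$. Hence

$$C_r=-\partial_{\theta_1}C_{r-1}(t_2,\dots,t_r),$$

where the closure is regarded as starting from $\theta_1$ at time $t_1$. The closure is autonomous, so increasing $\theta_1$ by $F(\theta_1)\,dt$ has the same effect as advancing all later times by $dt$. Since $F=a\varepsilon/E^2$,

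$$C_1=K_*,\qquad C_r=-\frac{K_*^2(t_1)}{a\,\varepsilon_*(t_1)}\sum_{j=2}^r\frac{\partial}{\partial t_j}C_{r-1}(t_2,\dots,t_r).\tag{5.1}$$

With $s_j=t_j-t_0^*$ and $K_j=K_*(t_j)$, the first two steps give

$$C_2=\frac{K_1K_2}a\,\frac{s_1}{s_2},\qquad C_3=\frac{K_1K_2K_3}{a^2n}\,\frac{s_1}{s_3}\left[n-1+(n+1)\frac{s_2}{s_3}\right].\tag{5.2}$$

The first formula is the covariance found in [3], with initial variance $K_0^2/a$. The second is beyond the linear Langevin model. It is positive at all time separations exactly when $n\ge1$.

**Fluctuation-dissipation relations.** Setting $k=0$ in (4.4) gives, for every $r\ge1$,

$$S_r\equiv\lim_{\tau\downarrow0}\frac1\tau\Big\langle\big[\hat K(t)-\hat K(t+\tau)\big]^r\Big\rangle_*=r\,(q)_{r-1}\,\varepsilon_*\left(\frac{K_*}a\right)^{r-1}.\tag{5.3}$$

The case $r=1$ is the energy balance. The case $r=2$ is the relation of [3], whose noise strength is $R_*=S_2/2=q\varepsilon_*K_*/a$. The higher orders give tests that do not depend on $a$ or $\Lambda$, such as

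$$\frac{S_1S_3}{S_2^2}=\frac34(1+n).\tag{5.4}$$

**Ensemble averages.** For $m\ge1$, let $\overline K_N$ be the average of $N$ independent copies of the jump process. Then, for every history $K$,

$$\lim_{\delta\downarrow0}\,\limsup_{N\to\infty}\frac1N\ln\operatorname{Prob}\Big(\sup_{t_0\le t\le T}|\overline K_N(t)-K(t)|<\delta\Big)=-\Gamma_*[K],\tag{5.5}$$

and the same holds with $\liminf$.

For the upper bound, the exponential Chebyshev inequality bounds the probability by

$$\exp\Big\{-N\Big[\sum_jh_jK(t_j)-W_*-\delta\sum_j|h_j|\Big]\Big\}.$$

Let $\delta\to0$ and apply (3.9).

For the lower bound, choose a partition of $[t_0,T]$ on whose intervals $K$ varies by less than $\delta/3$. The paths of $\overline K_N$ are monotone. The event in (5.5) therefore contains the event that $|\overline K_N-K|<\delta/2$ at all partition points. Cramér's theorem in $\mathbb R^r$ [15] bounds the exponential decay rate of the latter probability by the supremum in (3.9) for those times. That supremum is at most $\Gamma_*[K]$.

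**A limitation of the standard closure.** The noise in the linear Langevin model was interpreted in [3] as stochastic backscatter. Theorems 3 and 4 show that the full action allows no increase of the energy at all. Its fluctuations come entirely from the random times and sizes of the losses.

This cannot be exact at a fixed point in a Navier–Stokes flow. For smooth solutions, with $\hat p$ the pressure,

$$\partial_t\hat K=-\mathbf v\cdot\nabla(\hat K+\hat p)+\nu\,\mathbf v\cdot\Delta\mathbf v.$$

Take centered, homogeneous, isotropic Gaussian data whose spectrum is not confined to one wavenumber. Then $(\mathbf v,\Delta\mathbf v)$ is a nondegenerate Gaussian vector, so the viscous term is positive with positive probability. Under $\mathbf v\to-\mathbf v$ this term is even and the transport term is odd. Hence $\partial_t\hat K(t_0)>0$ with positive probability, and the correlations of the standard closure cannot all be exact for any $m$.

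Theorem 3 supplies a realizable way to remove this defect. We may model transport by a relaxation toward the surrounding mean energy, as in familiar mixing models [16]:

$$\varepsilon(E,t)=\Lambda E^{1+q}+\beta(t)\,\big(E-K_*(t)\big),\tag{5.6}$$

with $\beta>0$ analytic. This is a modelling assumption. It satisfies (H) and leaves the mean decay unchanged. The function (4.1) becomes

$$\Lambda q(1-q)u^{-q-1}+2\beta K_*,$$

so a process again exists if and only if $m\ge1$. Since $\varepsilon<0$ for small $E$, its energy can now rise as well as fall. By (3.8), its covariance is

$$\frac{K_1^2}a\exp\Big(-\int_{t_1}^{t_2}\partial_E\varepsilon(K_*,t)\,dt\Big),$$

which is the $C_2$ of (5.2) multiplied by $\exp(-\int_{t_1}^{t_2}\beta\,dt)$.

## 6. Conclusions

(1) The full Rayleigh–Ritz action satisfies the three realizability conditions for deviations of any size and for every $m>-1$. This answers the question left open in [3].

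(2) Those conditions do not guarantee an underlying probability law. For a one-moment closure obeying (H), such a law exists exactly when (4.1) is completely monotone. For the standard closure this means $m\ge1$.

(3) In that range, the jump process (4.2) reproduces the predicted correlations of all orders, and the action is its large-deviation rate.

(4) The multi-time cumulants follow from the recursion (5.1), and the fluctuation-dissipation relation extends to the hierarchy (5.3). The standard closure forbids any local gain of energy. The closure (5.6) permits it and remains realizable for $m\ge1$.

## 7. Appendices

### Appendix I: Legendre Duality

Given admissible sources, let $\theta(t)$ start from $\theta_*(t_0)$, follow (3.6), and drop by $h_j$ at time $t_j$. Put $E=a/\theta$, and let $E_T$ be its value at time $T$ after all drops.

Between the times $t_j$ we have $\ell=dD(K|E)/dt$. At $t_j$, the function $D=\theta K-a-a\ln(\theta K/a)$ changes by

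$$-h_jK(t_j)+a\ln\frac{\theta_j}{\theta_j-h_j}.$$

Summing the changes gives, for every history,

$$D(K(t_0)|K_0)+\int_{t_0}^T\ell\,dt=\sum_jh_jK(t_j)-W_*+D(K(T)|E_T).\tag{7.1}$$

Since $\ell\le L$ and $D\ge0$,

$$\Gamma_*[K]\ge\sum_jh_jK(t_j)-W_*.\tag{7.2}$$

*Proof of (3.9).* Let $\bar E$ be continuous and positive, and take a partition $t_0=t_1<\dots<t_r=T$. Choose the sources so that $\theta_j-h_j=a/\bar E(t_j)$ for $j<r$, and so that $E_T=K(T)$.

As the mesh tends to zero, $E\to\bar E$ uniformly on $[t_0,T)$. For $E$ in a compact subset of $(0,\infty)$ we have $|\ell|\le\mathrm{const}\,(1+|\dot K|)$. By (7.1) and dominated convergence, the supremum in (3.9) is at least

$$D(K(t_0)|K_0)+\int_{t_0}^T\ell(K,\dot K,t;\bar E)\,dt.$$

It remains to show that these integrals approach $\int L\,dt$. Enumerate the positive rationals. The maximum of $\ell$ over the first $J$ of them is integrable and increases to $L$, so its integral tends to $\int L\,dt$. Each such maximum is attained by a measurable function $E(t)$ with finitely many values. That function is an almost everywhere limit of continuous functions with values in a fixed compact subset of $(0,\infty)$. Dominated convergence and (7.2) finish the proof.

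*Proof of (3.10).* The condition $\partial_E\ell=0$ is

$$\dot K=-K\omega(E,t)+E(K-E)\,\partial_E\omega(E,t).\tag{7.3}$$

We first show that, for $K$ and $E$ close to $K_*(t)$, this stationary point is the global maximum. In that case $\dot K$ is close to $-K\omega(K,t)$. By (H), $\dot K=-K\omega(E',t)$ for some $E'$ close to $K$. Then

$$\ell(K,\dot K,t;x)=aK\left(\frac1x-\frac1K\right)\big(\omega(x,t)-\omega(E',t)\big).$$

This vanishes at $x=K$ and is nonpositive outside the interval between $K$ and $E'$. At $x=K=E'$ its second derivative in $x$ is $-2a\,\partial_E\omega/K<0$. So it is strictly concave on a neighborhood containing $K$, $E$ and $E'$, and $x=E$ is its global maximum. The neighborhoods can be chosen uniformly for $t\in[t_0,T]$.

Now take the $E(t)$ generated by the sources, and solve the linear equation (7.3) for $K$ backward from $K(T)=E_T$. For zero sources, $K=E=K_*$. For small sources, both functions are uniformly close to $K_*$. Then $\ell=L$, and (7.1) gives equality in (7.2). ∎

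### Appendix II: Proof of the Realizability Criterion

Primes denote derivatives in $\theta$. Since $F=au^2\varepsilon(1/u,t)$ with $u=\theta/a$, condition (b) says that $-F''$ is completely monotone.

For $s<t$ write $\phi=\phi_{s,t}(\theta)$. This function is analytic and increasing in $\theta>0$, and (3.6) gives

$$\ln\frac\phi\theta=\int_s^tG(\phi_{s,\sigma},\sigma)\,d\sigma,\qquad\ln\phi'=\int_s^tF'(\phi_{s,\sigma},\sigma)\,d\sigma.\tag{7.4}$$

For $x,y\ge0$ define

$$f_y(\theta)=\left(\frac\phi\theta\right)^ae^{-y\phi},\qquad\chi_{t,\theta}(x)=\left(\frac\theta{\theta_*(t)}\right)^ae^{-(\theta-\theta_*(t))x}.$$

The second function is the density of $\mathcal G_\theta$ with respect to $\mathcal G_{\theta_*(t)}$.

We use Bernstein's theorem: a function is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$ [17]. Let $\mathcal M_k$ be the class of functions with $(-1)^jf^{(j)}\ge0$ for $0\le j\le k$. It is closed under sums and products. If $g'\in\mathcal M_k$, Faà di Bruno's formula shows that $e^{-g}\in\mathcal M_{k+1}$. If also $g>0$, it shows that $f\circ g\in\mathcal M_{k+1}$ for every completely monotone $f$.

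**(b) implies (c).**

*Step 1: $f_y$ is completely monotone.* We have $(\theta^2G')'=\theta F''\le0$, and $G'<0$ by (H). So $-\theta^2G'$ has a limit $\kappa\ge0$ as $\theta\downarrow0$, and

$$-G'(\theta)=\frac\kappa{\theta^2}+\int_0^1v\,\big[-F''(v\theta)\big]\,dv.$$

This is a finite mixture of completely monotone functions, so $-G'$ is completely monotone.

By (7.4), $\phi'=e^{-g}$ with

$$g'=\int_s^t\big[-F''(\phi_{s,\sigma},\sigma)\big]\,\phi_{s,\sigma}'\,d\sigma.$$

In particular $\phi'\in\mathcal M_0$. If $\phi'_{s,\sigma}\in\mathcal M_k$ for all $\sigma$, then $g'\in\mathcal M_k$, and so $\phi'\in\mathcal M_{k+1}$. By induction, $\phi'$ is completely monotone.

It follows that

$$(-\ln f_y)'=y\phi'+a\int_s^t\big[-G'(\phi_{s,\sigma},\sigma)\big]\,\phi'_{s,\sigma}\,d\sigma$$

is completely monotone, and hence so is $f_y$. Thus

$$f_y(\theta)=\int e^{-\theta x}\,Q(y,dx)\tag{7.5}$$

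for a positive measure $Q(y,\cdot)$ on $[0,\infty)$.

*Step 2: the process.* Define probability measures

$$P_{t,s}(y,dx)=\frac{e^{-\theta_*(s)x}\,Q(y,dx)}{f_y(\theta_*(s))}.$$

They depend weakly continuously on $y$, because their Laplace transforms are continuous in $y$. Equation (7.5) becomes

$$\int P_{t,s}(y,dx)\,\chi_{s,\theta}(x)=\chi_{t,\phi_{s,t}(\theta)}(y).\tag{7.6}$$

The functions $\chi_{s,\theta}$, $\theta>0$, determine probability measures on $[0,\infty)$. So (7.6) and the flow property give the Chapman–Kolmogorov equations. Also, $\chi_{t,\theta}$ has mean one under $\mathcal G_{\theta_*(t)}$. Hence $P_{t,s}$ carries $\mathcal G_{\theta_*(t)}$ to $\mathcal G_{\theta_*(s)}$.

Start from $\mathcal G_{\theta_*(T)}$ at time $T$ and apply these kernels backward in time. Kolmogorov's extension theorem gives a process $\hat K$. It is Markov in either time direction, since the Markov property is symmetric between past and future.

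*Step 3: its generating function.* For $\theta>h$,

$$e^{hx}\chi_{t,\theta}(x)=\left(\frac\theta{\theta-h}\right)^a\chi_{t,\theta-h}(x).$$

Begin with $\chi_{t_1,\theta_1}\equiv1$. Apply this identity and (7.6) alternately to integrate out $\hat K(t_1),\hat K(t_2),\dots$ in turn. For admissible sources the result is

$$\prod_j\left(\frac{\theta_j}{\theta_j-h_j}\right)^a=e^{W_*}.$$

For other sources, let $j$ be the first index with $\theta_j-h_j\le0$. If $j=r$, the last gamma integral diverges. If $j<r$, the integral over $\hat K(t_j)$ is at least a positive multiple of $f_y(0+)$.

This limit is infinite, because $\phi/\theta\to\infty$ as $\theta\downarrow0$. The last claim is clear if $\phi_{s,t}(0+)>0$. Otherwise $\phi_{s,\sigma}(0+)=0$ for all $\sigma\in[s,t]$. The first integral in (7.4) then diverges by monotone convergence, since $G(0+,\sigma)=\infty$ by (H).

**(c) implies (a).** This is immediate.

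**(a) implies (b).** Let $(X,Y)$ have the predicted cumulants at times $s<t$. Gamma laws are determined by their moments, so $X$ and $Y$ have laws $\mathcal G_{\theta_*(s)}$ and $\mathcal G_{\theta_*(t)}$. Their joint moment-generating function is therefore analytic near the origin, where it equals $e^{W_*}$. Equivalently,

$$\big\langle\chi_{s,\theta}(X)\,e^{-\zeta Y}\big\rangle=\left(\frac\phi{\phi+\zeta}\right)^a\tag{7.7}$$

for $\theta$ near $\theta_*(s)$ and small $\zeta$. Both sides are analytic for $\theta,\zeta>0$, so the identity holds throughout that quadrant.

Inverting the Laplace transform in $\zeta$ gives, for each bounded interval $I\subset(0,\infty)$,

$$\big\langle e^{-(\theta-\theta_*(s))X};\,Y\in I\big\rangle=\frac{\theta_*(s)^a}{\Gamma(a)}\int_If_y(\theta)\,y^{a-1}dy.$$

The left side is completely monotone in $\theta$. Differentiate and shrink $I$ to a point. This shows that $f_y$ is completely monotone for every $y>0$, and by continuity for $y=0$. Thus (7.5) holds.

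Now let $\tau=t-s\downarrow0$. By (7.4),

$$e^{y\theta}f_y(\theta)=1+\tau\,\big[aG(\theta,s)-yF(\theta,s)\big]+O(\tau^2),\tag{7.8}$$

and the expansion may be differentiated in $\theta$. Taking $y=0$ gives

$$(-1)^kG^{(k)}\ge0\qquad(k\ge1).\tag{7.9}$$

For any $y$, the left side of (7.8) equals $\int e^{-\theta(x-y)}Q(y,dx)$, so its even derivatives are nonnegative. Hence $aG^{(k)}-yF^{(k)}\ge0$ for even $k\ge2$. Letting $y\to\infty$ gives

$$F^{(k)}\le0\qquad(k\ge2\text{ even}).\tag{7.10}$$

The odd derivatives remain. By (7.9), the function $|G^{(k-1)}|$ is nonincreasing and convex for $k\ge2$. Therefore

$$\theta\,|G^{(k)}(\theta)|\le2\,|G^{(k-1)}(\theta/2)|,$$

and $F^{(k)}=kG^{(k-1)}+\theta G^{(k)}$ is bounded on $[1,\infty)$. For even $k\ge2$, the function $-F^{(k)}$ is convex, by (7.10) applied to $k+2$. A convex function that is bounded at infinity is nonincreasing, so $F^{(k+1)}\ge0$.

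Thus $-F''(\cdot,s)$ is completely monotone for $s<T$, and by continuity for $s=T$.

**The remaining assertions.** A moment-generating function that is finite near the origin is determined by the cumulants, and it determines the law. This gives uniqueness. The equality $\Gamma=\Gamma_*$ follows from (c) and (3.9).

If $\varepsilon\ge0$, then $\phi\ge\theta$, and

$$\int e^{-\theta(x-y)}Q(y,dx)=f_0(\theta)\,e^{-y(\phi-\theta)}\le f_0(\theta).$$

The right side stays bounded as $\theta\to\infty$, since $f_0$ is nonincreasing. So $Q(y,\cdot)$ has no mass below $y$, which means $\hat K(s)\ge\hat K(t)$.

Conversely, under the weight $\chi_{s,\theta}(\hat K(s))$, the means of $\hat K(s)$ and $\hat K(t)$ are $a/\theta$ and $a/\phi$, by (7.7). Monotonicity thus forces $\phi_{s,t}(\theta)\ge\theta$ for all $\theta$ and all $s<t$. Hence $\varepsilon\ge0$. ∎

### Appendix III: The Jump Process

For $0<q\le1$, the function $M$ in (4.2) is increasing, so $dM$ is a positive measure. Integration by parts gives, for $\sigma>0$,

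$$\Phi(\sigma)\equiv\int_0^1(1-b^\sigma)\,dM(b)=\sigma\int_0^1b^{\sigma-1}M(b)\,db=\lambda\sigma\,\frac{\Gamma(a+\sigma)}{\Gamma(a+\sigma+q)}.\tag{7.11}$$

Let $\xi$ be the increasing Lévy process without drift whose jumps $-\ln b$ have intensity $dM(b)$. Then $\langle e^{-\sigma\xi(u)}\rangle=e^{-u\Phi(\sigma)}$. For an initial value $x$, define

$$X(\tau)=xe^{-\xi(u)},\qquad\tau=\int_0^u\big(xe^{-\xi(w)}\big)^{-q}dw.$$

This is Lamperti's time change [13]. It gives a Markov process with the jump rates of Theorem 4. Since $u\le x^q\tau$, the process is positive and defined for all $\tau\ge0$.

The process $e^{-\sigma\xi(u)}+\Phi(\sigma)\int_0^ue^{-\sigma\xi(w)}dw$ is a martingale. Stop it at the bounded time $u(\tau)$, and average over an initial value with law $\mathcal G_\theta$. The moments $\mu_\sigma(\tau)=\langle X(\tau)^\sigma\rangle$ then satisfy

$$\dot\mu_\sigma=-\Phi(\sigma)\,\mu_{\sigma+q},\qquad\mu_\sigma(0)=\theta^{-\sigma}\,\frac{\Gamma(a+\sigma)}{\Gamma(a)}.$$

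By (7.11), the product $\Phi(\sigma)\Phi(\sigma+q)\cdots\Phi(\sigma+(k-1)q)$ telescopes. The $k$th term in the Taylor series of $\mu_\sigma$ is therefore

$$\mu_\sigma(0)\,\frac{(\sigma/q)_k}{k!}\,\big(-\lambda q\tau\theta^{-q}\big)^k.$$

All the moments are nonincreasing in $\tau$, so each Taylor remainder is bounded in absolute value by the first omitted term. For $\lambda q\tau<\theta^q$ these terms tend to zero, and the binomial series gives

$$\mu_\sigma(\tau)=\frac{\Gamma(a+\sigma)}{\Gamma(a)}\,\big(\theta^q+\lambda q\tau\big)^{-\sigma/q}.$$

By (3.7), these are the moments of $\mathcal G_{\phi_{s,s+\tau}(\theta)}$. So the process carries $\mathcal G_\theta$ to that law. Since $\theta$ increases along the flow, the Markov property extends this to every $\tau$ by repeated steps of equal length.

Finally, multiplying $\mathcal G_\theta$ by $e^{hx}$, with $h<\theta$, gives $[\theta/(\theta-h)]^a\,\mathcal G_{\theta-h}$. Start from $\mathcal G_{a/K_0}$ and alternate this operation with the evolution. The result is $e^{W_*}$ for all admissible sources. By the uniqueness in Theorem 3, this is the required process. ∎
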